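\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\vp}{\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\dv}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
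\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Nat}{Nat}

\title{\textbf{\large Irredundant inequalities for polyhedral realizations of crystal bases}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-30pt}

\begin{abstract}
Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra and $\iota$ an adapted sequence. The polyhedral realizations identify the crystal bases $B(\infty)$ and $B(\lambda)$ with the integer points of a cone and of a polyhedron. We give explicit irredundant systems of inequalities for both, for every $\mathfrak g$ and every dominant integral weight $\lambda$. The inequalities that are needed are selected by one quadratic equation. We also determine the facets of the cone and give a formula for $\varepsilon_k^*$ from which no term can be omitted. In classical affine types, this decides which Young walls are needed in Kanakubo's description. In type $A^{(1)}_{n-1}$ the answer is a condition on hooks.
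\end{abstract}

\section{Introduction}

Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra with index set $I=\{1,\dots,n\}$. An infinite sequence $\iota$ in $I$ determines embeddings $\Psi_\iota$ and $\Psi_\iota^{(\lambda)}$ of the crystal bases $B(\infty)$ and $B(\lambda)$ into $\ZZ^\infty$ \cite{K93,NZ,N99}. Their images are the polyhedral realizations, and the basic problem is to describe them by linear inequalities.

For finite dimensional $\mathfrak g$, the set $\Img(\Psi_\iota)$ consists of the integer points of a string cone \cite{Lit,BZ}. For general $\mathfrak g$, Nakashima and Zelevinsky \cite{NZ} gave a procedure that generates defining inequalities under a positivity condition. For adapted $\iota$, this procedure or a variant of it was carried out in the classical finite types in \cite{KaN} and in four affine types in \cite{Ka23}. Kanakubo \cite{Ka24} then treated all classical affine types. If $\mathfrak g$ is Langlands dual to the type $X$, his theorem reads
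\begin{equation}\label{walls}
\Img(\Psi_\iota)=\{\ba\in\ZZ^\infty\mid L^X_{s,k,\iota}(\mathsf Y)(\ba)\ge0\ \text{ for all } s\ge1,\ k\in I,\ \mathsf Y\in{\rm YW}^X_k\}.
\end{equation}
Here ${\rm YW}^X_k$ is a set of proper Young walls or of pairs of truncated walls, and $L^X_{s,k,\iota}(\mathsf Y)$ is a linear form read off from $\mathsf Y$. A description for general $\mathfrak g$ by monomial crystals is proposed in \cite{Ka25}.

These systems contain many superfluous inequalities. The question of a minimal system is raised for Kac-Moody algebras in \cite{Jo}. In finite type $A$ the facets are known \cite{CKLP}. In finite simply laced types, Koshevoy and Schumann \cite{KS} showed that redundancy can be examined one family of inequalities at a time, gave a sufficient condition for irredundancy, and conjectured a description of the facets. We know of no earlier irredundant system in an infinite type of rank at least $3$. For every $\mathfrak g$ and every adapted $\iota$ we prove the following.

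(I) We give an irredundant system for $\Img(\Psi_\iota)$, list the linear forms that define facets of the cone, and show that our system is the only irredundant one made of them (Theorem \ref{main1}).

(II) We give an irredundant system for the polyhedron of $\Img(\Psi^{(\lambda)}_\iota)$, for regular and singular $\lambda$ alike (Theorem \ref{main2}).

(III) We express $\varepsilon_k^*$ as a maximum of linear forms, each of which is needed (Theorem \ref{main3}).

In more detail, the procedure generates a family $\Xi_r$ of linear forms from each coordinate $x_r$. We attach to each form $\vp$ an integer $Q(\vp)\ge0$, given by a quadratic expression. The system in (I) is
\[
\{\vp\in\Xi_r\mid s_{i_1}\cdots s_{i_{r-1}}h_{i_r}\text{ is a simple coroot},\ Q(\vp)=0\},
\]
so at most $n$ families contribute. In (\ref{walls}) one keeps an explicit list of pairs $(s,k)$, all with $s\le2$, and only the walls with $Q=0$ (Corollary \ref{cor}). In infinite dimension a facet may be implied by infinitely many other facets. This happens already in type $A_2^{(1)}$ (Example \ref{exA2}), so the two lists in (I) differ in general.

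The proofs interpret the inequalities as morphisms between preprojective modules over a hereditary algebra. For Dynkin quivers, related uses of Auslander-Reiten theory and of the functor $\Hom(-,S_k)$ appear in \cite{Re,Ze}. Proposition \ref{image} follows the argument of \cite{NZ,N99}. The function $Q$ is modelled on the dimension formula for graded quiver varieties \cite{Nak}, and Proposition \ref{vertex} is an analogue of Fei's description of the vertices of the Newton polytope of a rigid quiver representation \cite{Fei}. Lemma \ref{extreme} is a form of Dyer's relation between Bruhat covers and extreme rays \cite{Dy}; see also \cite{En}. We prove these statements in the form needed here. As in \cite{Ka24}, the sequence is adapted throughout, and we make no claim for other sequences.

Sect.2 recalls the polyhedral realizations and the procedure, and Sect.3 collects facts on preprojective modules. The main theorems are stated in Sect.4. In Sect.5 we translate the procedure into operations on morphisms. The theorems are proved in Sect.6.

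\section{Polyhedral realizations and procedures}

\subsection{Notation}

Let $A=(a_{i,j})_{i,j\in I}$, $a_{i,j}=\lan h_i,\alpha_j\ran$, be the generalized Cartan matrix of $\mathfrak g$. The realizations split as products over the components of the Dynkin diagram and rank one is trivial, so we assume that $A$ is indecomposable and $n\ge2$. We fix positive integers $d_i$ with
\[
a_{i,j}d_j=a_{j,i}d_i .
\]
Let $s_i$ be the simple reflections, $\Lambda_i$ the fundamental weights, $\rho=\sum_i\Lambda_i$, and $P^+$ the set of dominant integral weights. We write $\lambda_k=\lan h_k,\lambda\ran$.

Let $\iota=(\dots,i_2,i_1)$ be a sequence in which every element of $I$ occurs infinitely often. We assume that $\iota$ is \emph{adapted} \cite{KaN}: whenever $a_{i,j}<0$, the letters $i$ and $j$ occur alternately. We identify $r$ with $(s,k)$ if $i_r$ is the $s$-th occurrence of $k$. Then $r^+=(s+1,k)$ and $r^-=(s-1,k)$, with $r^-=0$ if $s=1$. We write $j\prec k$ if $a_{j,k}<0$ and $(1,j)<(1,k)$.

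If $A$ is not of finite type, then $(i_1,i_2,\dots)$ is an infinite reduced word \cite{Sp}, and we put $R=\ZZ_{\ge1}$. If $A$ is of finite type, exchanges of adjacent commuting letters make $\iota$ begin with a reduced word of the longest element $w_0$ (see \cite{DR,Sp}). Such exchanges only permute coordinates. We assume that they have been made and put $R=\{1,\dots,\ell(w_0)\}$. In both cases
\[
\gamma_r:=s_{i_1}\cdots s_{i_{r-1}}h_{i_r}\qquad(r\in R)
\]
are distinct positive real coroots.

For $R'\subset R$, let $\QQ^{R'}$ (resp. $\ZZ^{R'}$) be the set of rational (resp. integer) sequences $\ba=(a_r)_{r\ge1}$ with \emph{finite} support contained in $R'$. We put $\QQ^N=\QQ^{\{1,\dots,N\}}$. Let $x_r$ be the coordinates on $\QQ^R$, with $x_r=0$ for $r\notin R$. A \emph{form} is a finite linear combination of the $x_r$.

\subsection{Polyhedral realizations}

Fix $\lambda\in P^+$. For a finitely supported integer sequence $\ba$, set
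\[
\sigma_r=a_r+\sum_{j>r}a_{i_r,i_j}a_j,\qquad \sigma^{(k)}=\max_{i_r=k}\sigma_r,\qquad \sigma_0^{(k)}=-\lambda_k+\sum_{j\ge1}a_{k,i_j}a_j .
\]
The crystal $\ZZ^\infty_\iota[\lambda]$ of \cite{N99} has the following operators. The operator $\tilde f_k$ is defined at $\ba$ exactly when $\sigma^{(k)}>\sigma^{(k)}_0$, and it adds $1$ to $a_t$ for the smallest $t$ with $i_t=k$ and $\sigma_t=\sigma^{(k)}$. If $\sigma^{(k)}\ge\sigma^{(k)}_0$ and $\sigma^{(k)}>0$, its partial inverse $\tilde e_k$ subtracts $1$ from $a_t$ for the largest such $t$. We regard Kashiwara's functions $\varepsilon^*_k$ on $B(\infty)$ as functions on $\Img(\Psi_\iota)$.

\begin{thm}[\cite{K93,NZ,N99}]\label{known}
The set $\Img(\Psi^{(\lambda)}_\iota)\cong B(\lambda)$ consists of the sequences obtained from $\mathbf 0$ by the operators $\tilde f_k$. It equals $\{\ba\in\Img(\Psi_\iota)\mid\varepsilon_k^*(\ba)\le\lambda_k\text{ for all }k\in I\}$.
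\end{thm}

The associated cone and polyhedron are
\[
C=\bigcup_{m\ge1}\tfrac1m\Img(\Psi_\iota),\qquad \Delta(\lambda)=\bigcup_{m\ge1}\tfrac1m\Img(\Psi^{(m\lambda)}_\iota).
\]
A nonconstant affine function $\vp$ on $\QQ^{R'}$ \emph{defines a facet} of $D\subset\QQ^{R'}$ if $\vp\ge0$ on $D$ and $D\cap\{\vp=0\}$ affinely spans the hyperplane $\{\vp=0\}$.

\subsection{The procedure}

For $r\in R$ and $k\in I$, put
\[
\beta_r=x_r+\sum_{r<j<r^+}a_{i_r,i_j}x_j+x_{r^+},\qquad
\beta^-_r=x_{r^-}+\sum_{r^-<j<r}a_{i_r,i_j}x_j+x_r,\qquad \xi^{(k)}=-\beta^-_{(1,k)} .
\]
By triangularity, the $\beta_r^-$ are a basis of the space of forms. We also put $\lambda(r)=\lambda_k$ if $r=(1,k)$, and $\lambda(r)=0$ if $r^->0$.

Let $\vp=\sum_sc_sx_s$. If $c_t>0$ and $t^+\in R$, we call $S'_t\vp=\vp-\beta_t$ a \emph{positive action}. Let $\Xi_r$ (resp. $\Xi^{(k)}$) be the set of forms obtained from $x_r$ (resp. $\xi^{(k)}$) by zero or more positive actions. We call these sets \emph{families}, and put $\Xi=\bigcup_{r\in R}\Xi_r$. A member of $\Xi_r$ involves only the $x_s$ with $s\ge r$. The procedure in \cite{Ka24} also allows $\vp\mapsto\vp+\beta_{t^-}$ when $c_t<0$ and $t^->0$. We shall see after Proposition \ref{families} that this produces nothing new.

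\section{Preprojective modules}

Let $\FF$ be a finite field and $\FF_k$ its extension of degree $d_k$. For $j\prec k$, the extension of degree $|a_{k,j}|d_j=|a_{j,k}|d_k$ is a bimodule over $\FF_j$ and $\FF_k$. The tensor algebra $H$ of these bimodules is a finite dimensional hereditary $\FF$-algebra. Its simple modules $S_k$ have $\End S_k=\FF_k$ and $\Ext^1(S_k,S_k)=0$, and their projective covers $P_{(1,k)}$ satisfy
\[
\rad P_{(1,k)}\cong\bigoplus_{j\prec k}P_{(1,j)}^{\,|a_{k,j}|}.
\]
All modules are finite dimensional. We put $\dv M=\sum_k[M:S_k]h_k$ and $D=\Hom_\FF(-,\FF)$. Let $\tau$ be the Auslander-Reiten translation and $P_{(s,k)}=\tau^{1-s}P_{(1,k)}$. Let $\cP$ (resp. $\cP_N$) be the category of finite direct sums of the $P_r$ with $r\in R$ (resp. $r\in R$, $r\le N$). For $Y\cong\bigoplus P_r^{m_r}$ we set $[Y]=\sum m_rx_r$ and $\ba(Y)=\sum m_ra_r$.

We use the following standard facts; see \cite{DR} and \cite[Chapter VIII]{ARS}.
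\begin{itemize}
\item[(P1)] The $P_r$ $(r\in R)$ are the indecomposable preprojective modules. The module $P_r$ is the only indecomposable module with dimension vector $\gamma_r$, and $\End P_r\cong\FF_{i_r}$.
\item[(P2)] We have $\Hom(P_r,P_s)=0$ for $r>s$, and $\Ext^1(P_r,P_s)=0$ for $r\le s$. The categories $\cP$ and $\cP_N$ are closed under submodules and extensions.
\item[(P3)] The minimal left almost split map $i:P_t\to E_t$ satisfies $\beta_t=x_t-[E_t]+x_{t^+}$. If $t^+\in R$, there is an almost split sequence $0\to P_t\overset{i}\to E_t\overset{p}\to P_{t^+}\to0$, and $\Ext^1(-,P_t)\cong D\Hom(P_{t^+},-)$. If $t^+\notin R$, then $P_t$ is injective and $i$ is surjective.
\item[(P4)] The Euler form $\chi=\dim_\FF\Hom-\dim_\FF\Ext^1$ is given by $\chi(h_k,h_k)=d_k$, $\chi(h_k,h_j)=a_{j,k}d_k$ for $j\prec k$, and $\chi(h_k,h_j)=0$ otherwise. It is invariant under the Coxeter transformation, which sends $\gamma_r$ to $\gamma_{r^+}$. The reflection in $\gamma_r$ is $h\mapsto h-d_{i_r}^{-1}\bigl(\chi(h,\gamma_r)+\chi(\gamma_r,h)\bigr)\gamma_r$.
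\end{itemize}

Define $\deg(\sum c_sx_s)=\sum c_s\gamma_s$. By (P1) and (P3), the members of $\Xi_r$ have degree $\gamma_r$. Since $\xi^{(k)}=[\rad P_{(1,k)}]-[P_{(1,k)}]$, those of $\Xi^{(k)}$ have degree $-h_k$. In particular, the families are disjoint.

\begin{lem}\label{far}
Let $M$ be an indecomposable module that is not preprojective, and let $N\ge1$.
\begin{enumerate}
\item[$(1)$] There is an exact sequence $0\to Y_1\to Z_1\to M\to0$ in which $Y_1$ and $Z_1$ are sums of modules $P_s$ with $s>N$.
\item[$(2)$] Let $f:Y\to Z$ be a surjection in $\cP_N$ and $\pi:\Ker f\to M$ a morphism. Then there is $g:Y\oplus Y_1\to Z\oplus Z_1$ with $\Ker g\cong\Ker\pi$ and $\Cok g\cong\Cok\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $m\ge1$ the module $\tau^mM$ is indecomposable and not injective, so $\Hom(DH,\tau^mM)=0$. Hence $\tau^{-1}=\Ext^1(DH,-)$ carries a short exact sequence ending in $\tau^mM$ to one ending in $\tau^{m-1}M$. Apply $\tau^{-N}$ to a projective resolution of $\tau^NM$.

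(2) By (P2), $\Ext^1(\Ker f,Y_1)=\Ext^1(Z,Z_1)=0$. So $\pi$ lifts to $Z_1$, and the lift extends to $\theta:Y\to Z_1$. Take $g(y,y_1)=(fy,\theta y+y_1)$.
\end{proof}

\section{Expression of irredundant inequalities}

\subsection{The function $Q$}

\begin{defn}
Let $\vp=\sum_sc_sx_s$ belong to $\Xi_r$ or to $\Xi^{(k)}$. Define $u(\vp)=(u_s)_{s\in R}$ by
\[
\vp=x_r-\sum_su_s\beta_s^-\quad(\vp\in\Xi_r),\qquad \vp=-\sum_su_s\beta^-_s\quad(\vp\in\Xi^{(k)}).
\]
Put $e(x_r)=0$, $e(\vp)=d_{i_r}$ for $\vp\in\Xi_r\setminus\{x_r\}$, and $e(\vp)=d_k$ for $\vp\in\Xi^{(k)}$. We set
\[
Q(\vp)=e(\vp)+\sum_{s\in R}d_{i_s}c_su_s .
\]
\end{defn}

Thus $u_{t^+}$ is the number of times $S'_t$ is applied in producing $\vp$.

\subsection{Inequalities for $B(\infty)$}

We set
\[
\cE[\infty]=\{\vp\in\Xi_r\mid r\in R,\ \gamma_r\in\{h_1,\dots,h_n\},\ Q(\vp)=0\}.
\]
We call $r\in R$ \emph{deletable} if the word $(i_s)_{s\in R\setminus\{r\}}$ is reduced.

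\begin{thm}\label{main1}
Let $\mathfrak g$ be symmetrizable and $\iota$ adapted.
\begin{enumerate}
\item[$(1)$] We have
\[
\Img(\Psi_\iota)=\{\ba\in\ZZ^R\mid\vp(\ba)\ge0\text{ for all }\vp\in\cE[\infty]\}.
\]
The equality fails if any one member of $\cE[\infty]$ is omitted.
\item[$(2)$] A form defines a facet of $C\subset\QQ^R$ if and only if it is a positive multiple of some $\vp\in\Xi_r$ with $r$ deletable and $Q(\vp)=0$.
\item[$(3)$] Every member of $\cE[\infty]$ defines a facet. A set of facet-defining members of $\Xi$ has solution set $C$ if and only if it contains $\cE[\infty]$.
\end{enumerate}
\end{thm}

In the classical affine types, $\Xi_{(s,k)}=\{L^X_{s,k,\iota}(\mathsf Y)\mid\mathsf Y\in{\rm YW}^X_k\}$ by \cite[Sect.6.1]{Ka24} and \cite{Ka23}. Filling an admissible slot or pair whose attached variable is $x_t$ subtracts $\beta_t$ from the form \cite[Sect.5]{Ka24}. Hence $u$, and with it $Q$, is computed by counting blocks.

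\begin{cor}\label{cor}
Let $\mathfrak g$ be of classical affine type, Langlands dual to $X$.
\begin{enumerate}
\item[$(1)$] The set $\cE[\infty]$ consists of the forms $L^X_{s,k,\iota}(\mathsf Y)$ with $Q=0$, where $\mathsf Y\in{\rm YW}^X_k$ and one of the following holds:
\begin{itemize}
\item $s=1$ and there is no $j\prec k$;
\item $s=2$, the vertex $k$ has a single neighbour $j$, $a_{j,k}=a_{k,j}=-1$, and $\{i\mid i\prec j\}=\{k\}$.
\end{itemize}
\item[$(2)$] Let $X=A^{(1)}_{n-1}$ and $p=\sharp\{k\in\ZZ/n\ZZ\mid k\prec k+1\}$. For a block of $\mathsf Y$, let $a$ be the number of blocks above it in its column and $l$ the number of blocks to its left in its row. Then $Q(L^X_{s,k,\iota}(\mathsf Y))$ is the number of blocks for which $(a+1,l)$ or $(a,l+1)$ is an integer multiple of $(p,n-p)$.
\end{enumerate}
\end{cor}

\begin{ex}
In type $A_1^{(1)}$ only $\Xi_1$ contributes, and the walls with no block satisfying $|a-l|=1$ are the staircases. We obtain $\cE[\infty]=\{mx_m-(m-1)x_{m+1}\mid m\ge1\}$, in agreement with \cite{NZ}.
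\end{ex}

\begin{ex}\label{exA2}
Let $\mathfrak g$ be of type $A^{(1)}_2$ and $\iota=(\dots,3,2,1,3,2,1)$, so that $p=2$. Only $\Xi_1$ contributes. A wall consisting of one row of $m\ge1$ blocks has $Q=0$ and gives $x_2+x_{2m+1}-x_{2m+2}\in\cE[\infty]$. The position $2$ is deletable, so $x_2$ defines a facet. Nevertheless $a_2\ge0$ follows from the preceding inequalities, because $\ba$ has finite support.
\end{ex}

\begin{ex}
Let $\mathfrak g$ be of type $D_3^{(2)}$ and $\iota=(\dots,1,2,3,1,2,3)$, with $(d_1,d_2,d_3)=(2,1,2)$. Of all the pairs $(s,k)$ in (\ref{walls}), only $(1,3)$ is needed. Its family begins with
\[
x_1,\qquad 2x_2-x_4,\qquad x_2+x_3-x_5,\qquad 2x_3+x_4-2x_5,
\]
and the values of $Q$ are $0,0,1,0$. The third form is the average of the second and the fourth.
\end{ex}

\subsection{Inequalities for $B(\lambda)$}

For $\lambda\in P^+$ we put
\[
J=\{j\in I\mid\lambda_j=0\},\quad O=\{r\in R\mid\lan\gamma_r,\lambda\ran=0\},\quad
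\Omega=\{r\in R\setminus O\mid r^-\in O\cup\{0\}\}.
\]
Note that $O\cup\Omega$ contains every $(1,k)$.

For $o\in\Omega$, consider the family $\Xi^{(k)}$ if $o=(1,k)$, and the family $\Xi_{o^-}$ otherwise. Let $\cU_o$ be the set of functions $\vp+\lambda(o)$, where $\vp$ is in this family, $u_o(\vp)=1$, and $u_s(\vp)=0$ for all other $s\in O\cup\Omega$.

For $k\notin J$, define $\eta_k=\sum_im_ih_i$ recursively by
\begin{equation}\label{eta}
m_k=1,\qquad m_i=0\quad(i\notin J\cup\{k\}),\qquad m_j=\sum_{i\prec j}|a_{i,j}|m_i\quad(j\in J).
\end{equation}
If $\eta_k=\gamma_r$ for some $r\in R$, let $\cL_k$ be the set of $\vp\in\Xi_r$ with $u_s(\vp)=0$ for all $s\in O\cup\Omega$. Otherwise let $\cL_k=\emptyset$.

Let $\cE[\lambda]$ be the set of those members of $\bigcup_{o\in\Omega}\cU_o\cup\bigcup_{k\notin J}\cL_k$ whose linear part has $Q=0$. Put $\cE^{(k)}=\{\vp\in\Xi^{(k)}\mid Q(\vp)=0\}$. When $\lambda$ is regular, we have $O=\emptyset$ and
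\begin{equation}\label{regular}
\cE[\lambda]=\cE[\infty]\cup\bigcup_{k\in I}\bigl(\cE^{(k)}+\lambda_k\bigr).
\end{equation}

\begin{thm}\label{main2}
Let $\mathfrak g$ be symmetrizable, $\iota$ adapted and $\lambda\in P^+$. Then $\Img(\Psi_\iota^{(\lambda)})$ is the set of integer points of
\[
\Delta(\lambda)=\{\ba\in\QQ^{R\setminus O}\mid\vp(\ba)\ge0\text{ for all }\vp\in\cE[\lambda]\}.
\]
Each $\vp\in\cE[\lambda]$ defines a facet of $\Delta(\lambda)\subset\QQ^{R\setminus O}$, and some point of $\QQ^{R\setminus O}$ violates $\vp\ge0$ and no other inequality of the system.
\end{thm}

Irredundancy refers here to rational points. Equivalently, each inequality is needed to describe $B(m\lambda)$ for some $m\ge1$.

\begin{ex}
Let $\mathfrak g$ be of type $A_3$, $(i_1,\dots,i_6)=(1,2,1,3,2,1)$ and $J=\{2\}$. Then $O=\{3\}$, $\Omega=\{1,2,4,6\}$, $\eta_1=\gamma_2$ and $\eta_3=\gamma_6$. On $\{x_3=0\}$ the system $\cE[\lambda]$ is
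\[
\lambda_1-x_1,\quad x_1-x_2,\quad \lambda_3+x_2-x_4,\quad\lambda_3-x_5,\quad x_5-x_6,\quad x_2,\quad x_4-x_5,\quad x_6 .
\]
\end{ex}

\subsection{A formula for $\varepsilon_k^*$}

\begin{thm}\label{main3}
Let $\mathfrak g$ be symmetrizable and $\iota$ adapted. For $k\in I$ and $\ba\in\Img(\Psi_\iota)$,
\[
\varepsilon_k^*(\ba)=\max\{-\vp(\ba)\mid\vp\in\cE^{(k)}\}.
\]
Each $\vp\in\cE^{(k)}$ is the only maximizer for some $\ba\in\Img(\Psi_\iota)$.
\end{thm}

\section{Action of $S'$ on morphisms}

\subsection{The form of a morphism}

For a morphism $f:Y\to Z$ in $\cP$, put
\[
\vp_f=[Y]-[Z],\qquad\psi_f=\vp_f+\lan\dv\Cok f,\lambda\ran .
\]
A \emph{functor} means a contravariant $\FF$-linear functor from $\cP$ to $\FF$-vector spaces. For a functor $U$, let $u_s(U)$ be the dimension of $U(P_s)$ over $\End P_s$. We say that $U$ \emph{vanishes at} $s$ if $u_s(U)=0$, and that $U$ is \emph{finite} if $\sum_su_s(U)<\infty$.

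Let $U_f$ be the cokernel of $\Hom(-,Y)\to\Hom(-,Z)$. It is finite by (P2), and $u_{(1,k)}(U_f)=[\Cok f:S_k]$. We claim that
\begin{equation}\label{formula}
\vp_f=[\Ker f]-\sum_su_s(U_f)\beta_s^- .
\end{equation}
Indeed, extend $[Y]\mapsto\dim_{\End P_t}\Hom(P_t,Y)$ linearly to all forms. This function takes the value $\delta_{s,t}$ on $\beta^-_s$, by the defining property of the almost split sequence ending in $P_s$, or of $\rad P_s\to P_s$ if $P_s$ is projective. It takes the value $u_t(U_f)$ on $[\Ker f]-\vp_f$, which proves (\ref{formula}).

\begin{prop}\label{moves}
Let $f$ be a morphism in $\cP$ and $c$ the coefficient of $x_t$ in $\vp_f$. In each of the following cases there is a morphism $g$ in $\cP$ as stated.
\begin{enumerate}
\item[$(1)$] If $c>0$, then $\vp_g=\vp_f-\beta_t$ and $\Cok g\cong\Cok f$. If moreover $t^+\in R$, then $\Ker g\cong\Ker f$.
\item[$(2)$] If $c<0$ and $t^->0$, then $\vp_g=\vp_f+\beta^-_t$, $\Ker g\cong\Ker f$ and $\Cok g\cong\Cok f$.
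\item[$(3)$] If $c<0$ and $t=(1,k)$, then $\vp_g=\vp_f+\beta^-_t$, $\Ker g\cong\Ker f$ and $\dv\Cok g=\dv\Cok f-h_k$.
\end{enumerate}
\end{prop}

\begin{proof}
After splitting off an isomorphism, we may assume that no component of $f$ between indecomposable summands is invertible. We use the maps $i$ and $p$ of (P3).

(1) Write $Y=P_t\oplus Y'$. Then $f=(f'i,f'')$ for some $f':E_t\to Z$. If $t^+\notin R$, take $g=(f',f''):E_t\oplus Y'\to Z$. Otherwise take $g:E_t\oplus Y'\to Z\oplus P_{t^+}$, $g(v,y)=(f'v+f''y,pv)$.

(2) Write $Z=P_t\oplus Z'$. Then $f(y)=(pf'y,f''y)$ for some $f':Y\to E_{t^-}$. Take $g:Y\oplus P_{t^-}\to E_{t^-}\oplus Z'$, $g(y,v)=(f'y+iv,f''y)$.

(3) Write $Z=P_t\oplus Z'$. The image of $f$ lies in $\rad P_t\oplus Z'$. Let $g$ be $f$ with this smaller target.
\end{proof}

Put $G_r=\Ext^1(-,P_r)$ and $G^{(k)}=\Hom(-,S_k)$. If $f$ is surjective with kernel $P_r$, then $U_f$ embeds in $G_r$. If $f$ is injective with cokernel $S_k$, then $U_f$ is nonzero and embeds in $G^{(k)}$.

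\begin{prop}\label{families}
We have
\[
\Xi_r=\{\vp_f\mid f\text{ surjective},\ \Ker f\cong P_r\},\qquad
\Xi^{(k)}=\{\vp_f\mid f\text{ injective},\ \Cok f\cong S_k\}.
\]
The vectors $u(\vp)$ for $\vp\in\Xi_r$ (resp. $\Xi^{(k)}$) are exactly the vectors $u(U)$ of the finite subfunctors of $G_r$ (resp. the nonzero finite subfunctors of $G^{(k)}$).
\end{prop}

\begin{proof}
The forms $x_r$ and $\xi^{(k)}$ come from $P_r\to0$ and $\rad P_{(1,k)}\to P_{(1,k)}$. So the inclusions $\subset$ follow from Proposition \ref{moves}(1).

For the converse we use induction on $\sum_su_s(U_f)$. If $U_f=0$, then $\vp_f=x_r$ by (\ref{formula}). Otherwise let $s$ be the largest position with $u_s(U_f)>0$. In the first case $s>r$ by (P2). So in both cases $x_s$ has a negative coefficient in $\vp_f$. Let $t$ be the smallest position with a negative coefficient.

If $t^-=0$, Proposition \ref{moves}(3) shows that we are in the second case, that $t=(1,k)$, and that $g$ is an isomorphism. Hence $\vp_f=\xi^{(k)}$. If $t^->0$, take $g$ from Proposition \ref{moves}(2). By (\ref{formula}) and the induction hypothesis, $\vp_g$ lies in the family. Its coefficient of $x_{t^-}$ is positive by the choice of $t$, so $\vp_f=S'_{t^-}\vp_g$.

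Finally, a finite subfunctor $U$ of $G_r$ or $G^{(k)}$ is generated by one element of $U(Z)$ for some $Z\in\cP$. This element gives an exact sequence $0\to P_r\to Y\to Z\to0$ or, if it is nonzero, $0\to Y\to Z\to S_k\to0$. Then $Y\in\cP$, and $U\cong U_f$ for the map $f:Y\to Z$. The last assertion follows from (\ref{formula}).
\end{proof}

By Propositions \ref{moves}(2) and \ref{families}, each family is stable under $\vp\mapsto\vp+\beta_{t^-}$ for $c_t<0$, $t^->0$. By Proposition \ref{moves}(3), the members of $\Xi$ have $c_{(1,k)}\ge0$ for all $k$. In infinite type, $\Xi_{(s,k)}$ is therefore the set $\Xi'_{s,k,\iota}$ of \cite{Ka24}, and the $\Xi'$-positivity condition holds. From now on, a member of a family is always represented by a morphism as in Proposition \ref{families}.

A surjection $f:Y\to Z$ with kernel $P_r\oplus K$ factors through $Y/P_r$, which is an extension of $Z$ by $K$. By (P2) and induction we obtain:
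\begin{equation}\label{sum}
\parbox{0.86\textwidth}{If $f$ is a surjection in $\cP_N$ with kernel $\bigoplus_jP_{r_j}$, then $\vp_f=\sum_j\vp_j$, where each $\vp_j\in\Xi_{r_j}$ involves only $x_1,\dots,x_N$.}
\end{equation}
Similarly, an injection is a composite of injections with simple cokernels. Factoring $f$ through its image, we see that every $\psi_f$ is a sum of members of $\Xi$ and of the sets $\Xi^{(k)}+\lambda_k$.

\begin{prop}\label{image}
The set $\Img(\Psi_\iota^{(\lambda)})$ (resp. $\Delta(\lambda)$) consists of the $\ba$ in $\ZZ^R$ (resp. $\QQ^R$) such that $\psi_f(\ba)\ge0$ for all morphisms $f$ in $\cP$.
\end{prop}

\begin{proof}
It suffices to treat the set $\Sigma$ of integer solutions. Clearly $\mathbf 0\in\Sigma$.

Let $\ba\in\Sigma$, and suppose that $\tilde f_k$ increases $a_t$. The number $\lambda(t)-\beta_t^-(\ba)$ equals $\sigma_t-\sigma_{t^-}$ or $\sigma_t-\sigma_0^{(k)}$, so it is at least $1$. Here $\beta_t^-$ is defined by the same formula if $t\notin R$. In that case it would be $0$ or the form of the surjection $P_{t^-}\to E_{t^-}$, which is impossible. So $t\in R$. Suppose that $x_t$ has coefficient $-m<0$ in $\psi_f$. By Proposition \ref{moves}, $\psi_f-m(\lambda(t)-\beta_t^-)$ is some $\psi_g$, and hence $\psi_f(\ba)\ge m$. Thus $\tilde f_k\ba\in\Sigma$, and $\Img(\Psi^{(\lambda)}_\iota)\subset\Sigma$.

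Conversely, let $\mathbf 0\ne\ba\in\Sigma$. All $a_r$ are nonnegative. Let $k$ be the letter at the last nonzero entry. Then $\sigma^{(k)}>0$, and $\sigma^{(k)}-\sigma^{(k)}_0\ge\lambda_k+\xi^{(k)}(\ba)\ge0$. So $\tilde e_k$ decreases some $a_t$ with $t\in R$ and $\beta_t(\ba)=\sigma_t-\sigma_{t^+}\ge1$. If $x_t$ has coefficient $m>0$ in $\psi_f$, then $\psi_f-m\beta_t$ is some $\psi_g$, and hence $\psi_f(\ba)\ge m$. Thus $\tilde e_k\ba\in\Sigma$. Induction on $\sum_ra_r$ gives $\ba\in\Img(\Psi^{(\lambda)}_\iota)$.
\end{proof}

\subsection{The meaning of $Q$}

We record two consequences of Proposition \ref{families}.
\begin{itemize}
\item[(F1)] Let $(G,o)$ be $(G_r,r^+)$ or $(G^{(k)},(1,k))$. Every nonzero subfunctor $U$ of $G$ has $u_o(U)=u_o(G)=1$. For $G_r$ this follows from (P3), and for $G^{(k)}$ from the projectivity of $P_{(1,k)}$.
\item[(F2)] The members of all the families have only finitely many distinct restrictions to $\QQ^N$. Indeed, $\Xi_r$ restricts to $0$ for $r>N$, the form $\beta_s^-$ restricts to $0$ for $s^->N$, and $0\le u_s(\vp)\le u_s(G)$.
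\end{itemize}

\begin{prop}\label{vertex}
Let $\vp$ be a member of a family. Then $Q(\vp)\ge0$, and the following hold.
\begin{enumerate}
\item[$(1)$] If $Q(\vp)=0$, then $u(\vp)$ is not a convex combination of the vectors $u(\vp')$ of other members of the family.
\item[$(2)$] If $Q(\vp)>0$, then $2\vp=\vp'+\vp''$ for members $\vp',\vp''$ of the family with $\sum_su_s(\vp')<\sum_su_s(\vp)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\vp=\vp_f$ with $f:Y\to Z$. Let $G$ be the functor of the family and $U=U_f\subset G$. Since $P_r$ and $S_k$ have no self-extensions, we have one of the exact sequences
\[
\Hom(Y,P_r)\to\End P_r\to G(Z)\to G(Y)\to0,\qquad 0\to\End S_k\to G(Z)\to G(Y)\to0 .
\]
In the first, the map $\End P_r\to G(Z)$ is injective unless $f$ splits, that is, unless $\vp=x_r$. Hence $\dim_\FF G(Z)-\dim_\FF G(Y)=e(\vp)$ in all cases.

Let $U'\subset G$ be a finite subfunctor. By Yoneda's lemma, the space $\Nat(U,G/U')$ of natural transformations is the kernel of $(G/U')(Z)\to(G/U')(Y)$. This map is surjective because $G(Z)\to G(Y)$ is. So for $\vp=\sum c_sx_s$ we get
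\begin{equation}\label{nat}
\dim_\FF\Nat(U,G/U')=e(\vp)+\sum_sd_{i_s}c_su_s(U').
\end{equation}
In particular, $Q(\vp)=\dim_\FF\Nat(U,G/U)\ge0$.

(1) Suppose that $u(U)=\sum_jt_ju(U_j)$ with $t_j>0$ and $\sum t_j=1$. The right side of (\ref{nat}) is affine in $u(U')$, so $\Nat(U,G/U_j)=0$ for all $j$. In particular $U\to G/U_j$ is zero, that is, $U\subset U_j$. This forces $U_j=U$ for all $j$.

(2) Take a nonzero $\theta:U\to G/U$. Let $U'=\Ker\theta$, and let $U''\subset G$ be the preimage of $\Img\theta$. Then $u(U')+u(U'')=2u(U)$ and $U'\ne U$. By (F1), $G/U$ vanishes at $o$ while $U$ does not, so $U'\neq0$. Now apply Proposition \ref{families}.
\end{proof}

Fix $\ba\in\QQ^R$. By (F2), $\vp(\ba)$ attains a minimum on each family. A minimizer with $\sum_su_s$ as small as possible has $Q=0$, by Proposition \ref{vertex}(2). Therefore
\begin{equation}\label{min}
\text{the minimum of $\vp(\ba)$ on a family is attained at a member with $Q=0$.}
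\end{equation}
The same holds for $\cU_o$ and $\cL_k$. Indeed, their defining conditions $u_s=0$ and $u_o=1$ pass from $\vp$ to $\vp'$ and $\vp''$, since $u_s\ge0$ and $u_o\le1$ on the family.

\subsection{Truncation}

Let $N\in R$ and let $f:Y\to Z$ be a morphism in $\cP$. Write $Y=Y_0\oplus Y_1$, where $Y_0\in\cP_N$ and $Y_1$ is a sum of modules $P_s$ with $s>N$. Write $Z=Z_0\oplus Z_1$ likewise. By (P2), $f$ restricts to $f_1:Y_1\to Z_1$, and so induces $f_0:Y_0\to Z_0$ on the quotients. Then $\vp_f=\vp_{f_0}+\vp_{f_1}$, and $\vp_{f_1}$ vanishes on $\QQ^N$. The functor $U_{f_0}$ is a quotient of $U_f$ that vanishes at all $s>N$. The snake lemma and (P2) give an exact sequence and a vanishing statement:
\begin{gather}
0\to\Ker f_1\to\Ker f\overset{\pi}\to\Ker f_0\to\Cok f_1\to\Cok f\to\Cok f_0\to0,\label{snake}\\
\Hom(\Cok f_1,M)=0\quad\text{for all }M\in\cP_N.\label{nohom}
\end{gather}

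\section{Proof}

\subsection{Proof of Theorem \ref{main2}}

Let $\cS$ be the category of modules whose composition factors are among the $S_j$, $j\in J$. Thus $P_r\in\cS$ if and only if $r\in O$. Let $M_\cS$ denote the largest submodule of $M$ that lies in $\cS$.

For $k\notin J$, let $\cA_k$ be the category defined in the same way by $J\cup\{k\}$, and let $T_k$ be the injective hull of $S_k$ in $\cA_k$. Since $\prec$ has no cycles, $T_k/S_k\in\cS$. We have $\Ext^1(M,T_k)=0$ for $M\in\cA_k$. For such $M$, we have $\Hom(M,T_k)=0$ if and only if $M\in\cS$. So $\chi(h_j,\dv T_k)=0$ for $j\in J$, and by (P4) this is the recursion (\ref{eta}). Hence $\dv T_k=\eta_k$. By (P1), $\eta_k=\gamma_r$ if and only if $T_k\cong P_r$.

We shall use the following observation:
\begin{equation}\label{socle}
\text{if $\Ker f\in\cS$, then no nonzero subfunctor of $U_f$ vanishes on $O\cup\Omega$.}
\end{equation}
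Indeed, the kernel of $U_f\to\Hom(-,\Cok f)$ embeds in $\Ext^1(-,\Ker f)$. A nonzero subfunctor of $\Hom(-,\Cok f)$ is nonzero on some projective module. By (F1), a nonzero subfunctor of $\Ext^1(-,\Ker f)$ is nonzero at $r^+$ for some $r\in O$. All these positions lie in $O\cup\Omega$.

\medskip\noindent
\underline{Step 1: the system defines $\Delta(\lambda)$}
\smallskip

Apply Proposition \ref{image}. The morphisms $P_r\to0$ and $0\to P_r$ for $r\in O$ show that $\Delta(\lambda)\subset\QQ^{R\setminus O}$. Also every member of $\cE[\lambda]$ is some $\psi_f$. Conversely, let $\ba\in\QQ^{R\setminus O}$ satisfy $\cE[\lambda]$. We must show that $\psi_f(\ba)\ge0$ for all $f$. By (\ref{min}) and the remark after it, $\ba$ satisfies all members of the sets $\cU_o$ and $\cL_k$.

For a finite functor $U$, put $w(U)=\sum_su_s(U)(\lambda(s)-\beta^-_s(\ba))$. This is additive on exact sequences, and (\ref{formula}) gives $\psi_f(\ba)=\ba(\Ker f)+w(U_f)$.

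\smallskip
\emph{Claim. A finite functor $U$ that vanishes on $O$ has a subfunctor $U'$ that vanishes on $O\cup\Omega$ and satisfies $w(U)\ge w(U')$.}
\smallskip

Suppose that $U$ does not vanish on $\Omega$, and let $o\in\Omega$ be the largest position with $U(P_o)\ne0$. A nonzero linear function on $U(P_o)$ gives a morphism $U\to D\Hom(P_o,-)$. Its image $\bar U$ has $u_o(\bar U)=1$. It vanishes at the other positions of $O\cup\Omega$, by (P2) and the choice of $o$.

If $o^->0$, then $\bar U\subset G_{o^-}$ by (P3). If $o=(1,k)$, then $D\Hom(P_o,-)=\Hom(-,I_k)$, where $I_k$ is the injective hull of $S_k$. As $\bar U$ vanishes on the other indecomposable projectives, the image of any map in $\bar U$ has no composition factor other than $S_k$. So $\bar U\subset G^{(k)}$. In both cases $w(\bar U)$ is the value at $\ba$ of a member of $\cU_o$, and hence $w(\bar U)\ge0$. Replacing $U$ by the kernel of $U\to\bar U$ and repeating, we obtain the claim.

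We now prove $\psi_f(\ba)\ge0$ in four cases.

(i) Suppose that $\Ker f\in\cS$; this includes all injective $f$. Replace $f$ by the map $Y\oplus Z_\cS\to Z$ given by $f$ and the inclusion. The kernel remains in $\cS$, the value $\psi_f(\ba)$ is unchanged, and now $U_f$ vanishes on $O$. The claim and (\ref{socle}) give $\psi_f(\ba)=w(U_f)\ge0$.

(ii) Suppose that $f$ is surjective with kernel $T_k\cong P_r$. Then $U_f\subset G_r$ vanishes on $O$. By the claim, $\psi_f(\ba)\ge a_r+w(U')$, and the right side is the value of a member of $\cL_k$.

(iii) Suppose that $f$ is surjective with kernel $S_k$. By (i) we may assume $k\notin J$. If $T_k\in\cP$, form the pushout $Y'\in\cP$ of $Y$ along $S_k\to T_k$. Then $f$ factors as an injection $Y\to Y'$ with cokernel in $\cS$, followed by a surjection with kernel $T_k$, and we use (i) and (ii). If $T_k\notin\cP$, apply Lemma \ref{far} to $S_k\to T_k$, with $N$ so large that also $\ba\in\QQ^N$. The resulting $g$ is injective with cokernel in $\cS$, and $\psi_f(\ba)=\psi_g(\ba)\ge0$ by (i).

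(iv) For an arbitrary surjection $f$ we use induction on the length of $K=\Ker f$, the case $K=0$ being trivial. Choose a surjection $K\to S_k$, with kernel $K'$. If $S_k\in\cP$, then $Y/K'\in\cP$. We apply the induction hypothesis to $Y\to Y/K'$ and (iii) to $Y/K'\to Z$. If $S_k\notin\cP$, Lemma \ref{far} gives a surjection $g$ with kernel $K'$ and $\psi_g(\ba)=\psi_f(\ba)$, and the induction hypothesis applies to $g$.

An arbitrary $f$ factors through its image, so (i) and (iv) complete Step 1.

\medskip\noindent
\underline{Step 2: values at flat points}
\smallskip

Fix $\vp\in\cE[\lambda]$. Let $N\in R$ be any number such that $(1,k)\le N$ for all $k$ and $\vp$ involves only $x_1,\dots,x_N$. Call a member of $\cE[\lambda]$ \emph{short} if it involves only these variables. The vector $u$ of a short member is supported in $\{1,\dots,N\}$, and for members of $\cU_o$ the converse holds.

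Put $V=\QQ^{\{1,\dots,N\}\setminus O}$. The forms $\beta^-_s$ with $s\le N$, $s\notin O$ are coordinates on $V$. Call $\bm\in V$ \emph{flat} if $\beta_s^-(\bm)=0$ for all $s\le N$ outside $O\cup\Omega$. The values $\beta_o^-(\bm)$ for $o\in\Omega$, $o\le N$ can then be prescribed freely. For example, if a weight $\nu$ has $\nu_j=0$ for $j\in J$, then $\bm_\nu=(\lan\gamma_s,\nu\ran)_{s\le N}$ is flat, and $\beta^-_o(\bm_\nu)=\lan\deg\beta_o^-,\nu\ran$.

At a flat point $\bm$, a short member of $\cU_o$ takes the value $\lambda(o)-\beta_o^-(\bm)$. Let $\psi=\psi_f$ be a member of $\cE[\lambda]$ that is not a short member of any $\cU_o$. Then $U_{f_0}$ vanishes on $O\cup\Omega$. For $\psi\in\cL_k$ this is clear. For $\psi\in\cU_o$, the kernel of $U_f\to U_{f_0}$ is nonzero, so it contains $U_f(P_o)$ by (F1). Hence (\ref{formula}) gives
\begin{equation}\label{flat}
\psi(\bm)=\bm(\Ker f_0)+\psi(\mathbf 0),\qquad\text{where }\psi(\mathbf 0)\ge0 .
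\end{equation}
If $\Ker f_0\in\cS$, then $U_{f_0}=0$ by (\ref{socle}), and $\psi$ is a nonnegative constant on $V$.

\medskip\noindent
\underline{Step 3: separating the families}
\smallskip

Let $\Phi$ be the finite set of short members of $\cE[\lambda]$ that lie in the same set $\cU_o$ or $\cL_k$ as $\vp$. We construct a flat point $\bm$ at which all members of $\Phi$ vanish, and at which every other member of $\cE[\lambda]$ that is nonconstant on $V$ is positive. Below, $\epsilon>0$ is a small rational number.

Suppose that $\vp\in\cU_o$. Let $\bn$ be flat with $\beta^-_o(\bn)=0$ and $\beta^-_{o'}(\bn)=-1$ for the other $o'\in\Omega$, $o'\le N$. Put $\bm=\bm_\lambda+\epsilon\bn$. The short members of $\cU_{o'}$ take the value $\epsilon$, and $m_s>0$ for all $s\le N$ outside $O$. By (\ref{flat}), $\bm$ is as required.

Suppose that $\vp\in\cL_k$, and let $T_k\cong P_r$. Let $\bn$ be flat with $\beta^-_o(\bn)=-1$ for all $o\in\Omega$, $o\le N$, other than $(1,k)$. Adding a multiple of $\bm_{\Lambda_k}$, we may assume that $n_r=0$. Put $\bm=\bm_\nu+\epsilon\bn$, where $\nu=\lambda-\lambda_k\Lambda_k$. Then $m_r=0$, and the short members of every $\cU_o$ are positive at $\bm$.

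We check that $m_s>0$ for all $s\le N$ outside $O\cup\{r\}$. If $P_s\notin\cA_k$, then $\lan\gamma_s,\nu\ran>0$. If $P_s\in\cA_k$, the injective hull of $P_s/(P_s)_\cS$ in $\cA_k$ is $T_k^c$ with $c\ge1$. This gives $g:P_s\to T_k^c$ with kernel and cokernel in $\cS$. The functor $U_g$ vanishes on $O$, at $(1,k)$, and beyond $N$. It is nonzero, because $g$ is not a split surjection. So (\ref{formula}) and (\ref{socle}) give
\[
n_s=\vp_g(\bn)=\sum_{o\in\Omega}u_o(U_g)>0 .
\]

By (\ref{flat}), it remains to consider a member $\psi=\psi_f$ with $\Cok f\in\cS$ and $\Ker f_0\cong T_k^c\oplus K'$, where $c\ge1$ and $K'\in\cS$. We show that $\psi\in\Phi$. By (\ref{snake}), $\Cok f_1\in\cA_k$. By (\ref{nohom}) it has no nonzero map to $T_k$, so it lies in $\cS$. Hence $\Cok\pi\in\cS$ and $[\Ker f:S_k]\ge c$. For a member of $\cE[\lambda]$, the module $\Ker f$ lies in $\cS$ or is some $T_{k'}$. Therefore $\Ker f\cong T_k$, $\psi\in\cL_k$ and $c=1$. The component $T_k\to T_k$ of $\pi$ is nonzero, hence invertible. Thus $\Ker f_1=0$ and $\Cok f_1\cong K'\in\cP_N$, and (\ref{nohom}) gives $\Cok f_1=0$. So $f_1$ is an isomorphism and $\psi$ is short.

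\medskip\noindent
\underline{Step 4: separating $\vp$ within its family}
\smallskip

On $V$, the linear parts of the members of $\Phi$ are $-\sum_su_s\beta^-_s$ plus a common form, and only the coordinates $\beta_s^-$ of $V$ occur in this sum. By Proposition \ref{vertex}(1), there is $\bb\in V$ at which the linear part of $\vp$ is strictly smaller than those of the other members of $\Phi$. On the space of flat points these linear parts coincide and are not zero. Adding a flat point to $\bb$, we may therefore assume that the linear part of $\vp$ vanishes at $\bb$.

Put $\bp=\bm+\delta\bb$ with $\delta>0$ small. By (F2) only finitely many functions on $V$ are involved. So $\vp(\bp)=0$, while every other member of $\cE[\lambda]$ is positive at $\bp$ or is a nonnegative constant on $V$. Near $\bp$, the set $\Delta(\lambda)\cap V$ is thus the half-space $\{\vp\ge0\}$. A nearby point with $\vp<0$ violates no other inequality. Moreover $\Delta(\lambda)\cap V\cap\{\vp=0\}$ spans $V\cap\{\vp=0\}$. This holds for all large $N\in R$, so $\vp$ defines a facet. \qed

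\subsection{Proof of Theorem \ref{main1}}

(1) By Theorem \ref{known}, $\Img(\Psi_\iota)=\bigcup_m\Img(\Psi_\iota^{(m\rho)})$. By (F2), any given $\ba$ satisfies all members of $\Xi^{(k)}+m$ when $m$ is large. So the equality follows from Theorem \ref{main2} and (\ref{regular}). In the same way, $C$ is the set of rational solutions of $\cE[\infty]$, and also of $\Xi$. For $\vp\in\cE[\infty]$, Theorem \ref{main2} with $\lambda=\rho$ gives a rational point that violates only $\vp\ge0$. A positive multiple of it is integral. This proves (1).

For (2) and (3) we need a lemma. Let $\varrho$ be the reflection in $\gamma_r$. The coroots attached to the word $(i_s)_{s\ne r}$ are $\gamma'_s=\gamma_s$ for $s<r$ and $\gamma_s'=\varrho\gamma_s$ for $s>r$. An initial part of this word is reduced if and only if its coroots $\gamma'_s$ are all positive.

\begin{lem}\label{extreme}
Let $r\le N\in R$, and suppose that the word $(i_s)_{s\le N,\,s\ne r}$ is reduced. Then there is a weight $\mu$ with $\lan\gamma_r,\mu\ran=0$ and $\lan\gamma_s,\mu\ran>0$ for all other $s\le N$.
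\end{lem}

\begin{proof}
Let $y$ be the product of this word. The weight $y\rho$ is negative on the $\gamma'_s$ and positive on all other positive real coroots. The coroot $\gamma_r$ is not among the $\gamma'_s$, since $\varrho\gamma_r$ is negative. Hence $\mu=\lan\gamma_r,y\rho\ran\rho-\lan\gamma_r,\rho\ran y\rho$ is positive on each $\gamma_s'$ and zero on $\gamma_r$. Finally, $\gamma_s-\gamma'_s\in\ZZ\gamma_r$.
\end{proof}

(2) By truncation and (\ref{sum}), the cone $C\cap\QQ^N$ is cut out by the finite set $\Xi(N)$ of members of $\Xi$ that involve only $x_1,\dots,x_N$.

Let $r$ be deletable and let $\vp\in\Xi_r\cap\Xi(N)$ have $Q(\vp)=0$. Take $\mu$ as in Lemma \ref{extreme}. At the point $(\lan\gamma_s,\mu\ran)_{s\le N}$, a member of $\Xi_t\cap\Xi(N)$ has the value $\lan\gamma_t,\mu\ran$. This is zero for $t=r$ and positive otherwise. We perturb this point as in Step 4, adjusting $\bb$ by a multiple of $(\lan\gamma_s,\rho\ran)_{s\le N}$. We obtain $\bp\in\QQ^N$ with
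\begin{equation}\label{point}
\vp(\bp)=0,\qquad\vp'(\bp)>0\quad\text{for all }\vp'\in\Xi(N)\setminus\{\vp\}.
\end{equation}
This holds for all large $N\in R$, so $\vp$ defines a facet.

Conversely, let a form $\vp$ define a facet. If a positive multiple of $\vp$ is a sum of forms that are nonnegative on $C$, then each summand vanishes on $\{\vp=0\}$ and so is proportional to $\vp$. By Farkas' lemma, $\vp$ is a nonnegative combination of members of some $\Xi(N)$. We may thus assume that $\vp\in\Xi_r$. Distinct members of $\Xi_r$ have the same nonzero degree and so are not proportional. Hence $Q(\vp)=0$ by Proposition \ref{vertex}(2).

Suppose that $r$ is not deletable. Let $s>r$ be minimal such that $\varrho\gamma_s=\gamma_s-m\gamma_r$ is negative. Then $m\ge1$, and (P2) and (P4) give $m\le\dim_{\End P_r}\Hom(P_r,P_s)$. Choose $\theta:P_r^m\to P_s$ whose components are linearly independent over $\End P_r$. Then $\Hom(P_r,\Ker\theta)=0$. Also $\Ker\theta\ne0$, by comparison of dimension vectors.

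If $\theta$ were not surjective, its kernel and image would lie in $\cP_{s-1}$. The weight $\mu$ of Lemma \ref{extreme} for $N=s-1$ would be nonnegative on both dimension vectors and zero on their sum $m\gamma_r$. Then $\Ker\theta$ would be a sum of copies of $P_r$, a contradiction. So $\theta$ is surjective.

Write $\vp=\vp_f$ with $f:Y\to Z$. The surjection $Y^m\to Z^m$ factors through $Y^m/\Ker\theta$, which is an extension of $Z^m$ by $P_s$ and lies in $\cP$. Hence $m\vp$ is the sum of two forms that are nonnegative on $C$, one of which has degree $\gamma_s$. Since $\gamma_s$ is not proportional to $\gamma_r$, this is a contradiction. So $r$ is deletable.

(3) Let $\vp\in\cE[\infty]\cap\Xi_r$, with $\gamma_r=h_k$, so that $P_r=S_k$. The reflection $s_k$ permutes the positive real coroots other than $h_k$. So $r$ is deletable and $\vp$ defines a facet. Take $N$ and $\bp$ as in (\ref{point}).

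Let $\vp_f\in\Xi_t$ define a facet, and suppose that it vanishes at $\bp$ but not on all of $\QQ^N$. We show that $\vp_f=\vp$. By (\ref{sum}) and (\ref{point}), we have $\vp_{f_0}=c\vp$ and $\Ker f_0\cong S_k^c$ with $c\ge1$. In (\ref{snake}), $\Cok f_1$ is a quotient of $S_k^c$, so it is zero by (\ref{nohom}). We obtain an exact sequence
\[
0\to\Ker f_1\to P_t\to P_r^c\to0 .
\]
In particular $t\le r$. As $t$ is deletable, Lemma \ref{extreme} applies to $t$. Pairing its weight with the dimension vectors in this sequence gives $t=r$. Hence $c=1$, $f_1$ is an isomorphism, and $\vp_f=\vp$.

By (F2), a point of $\QQ^N$ near $\bp$ with $\vp<0$ therefore satisfies every other facet-defining member of $\Xi$. So $\vp$ belongs to every set of such members whose solution set is $C$. The converse follows from (1). \qed

\subsection{Proof of Theorem \ref{main3}}

Let $\ba\in\Img(\Psi_\iota)$ and $m\in\ZZ_{\ge0}$. Apply Theorem \ref{known} and Proposition \ref{image} with $\lambda_k=m$ and the other $\lambda_j$ large. We find that $\varepsilon_k^*(\ba)\le m$ if and only if $-\vp(\ba)\le m$ for all $\vp\in\Xi^{(k)}$.

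The maximum of $-\vp(\ba)$ on $\Xi^{(k)}$ is nonnegative. Indeed, if $S_k=P_r$, then $-x_r\in\Xi^{(k)}$. Otherwise Lemma \ref{far}(1) gives a member of $\Xi^{(k)}$ that vanishes at $\ba$. So this maximum equals $\varepsilon^*_k(\ba)$, and by (\ref{min}) it is attained on $\cE^{(k)}$.

For $\vp\in\cE^{(k)}$, Theorem \ref{main2} with $\lambda=\rho$ gives $\ba\in C$ with $\vp(\ba)<-1\le\vp'(\ba)$ for all other $\vp'\in\cE^{(k)}$. A positive multiple of $\ba$ lies in $\Img(\Psi_\iota)$ and has $\vp$ as its only maximizer. \qed

\subsection{Proof of Corollary \ref{cor}}

(1) We must find the $r$ for which $\gamma_r$ is simple. Let $\mathsf c=\sum_ia_i^\vee h_i$ be the canonical central element. In the classical affine types, $a_i^\vee\in\{1,2\}$ for all $i$. The Coxeter transformation fixes $\mathsf c$, so (P4) gives $\chi(\gamma_{(s,i)},\mathsf c)=\chi(\gamma_{(1,i)},\mathsf c)=d_ia_i^\vee>0$. Hence $\gamma_r=h_j$ implies
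\[
\sum_{i\prec j}|a_{i,j}|a_i^\vee<a_j^\vee .
\]
There are two possibilities. In the first, there is no $i\prec j$, and then $\gamma_{(1,j)}=h_j$.

In the second, $a_j^\vee=2$ and $\{i\mid i\prec j\}=\{k\}$ with $a_k^\vee=1$ and $a_{k,j}=-1$. The equation $\lan\mathsf c,\alpha_k\ran=0$ then shows that $j$ is the only neighbour of $k$ and $a_{j,k}=-1$. Conversely, the conditions in the statement give $\gamma_{(1,k)}=h_k$, $\gamma_{(1,j)}=h_j+h_k$ and $\gamma_{(2,k)}=h_j$.

(2) We take $d_i=1$. For $r=(s,k)$, let $t_1$ (resp. $t_2$) send $x_r$ to the variable at the next occurrence of the letter $k+1$ (resp. $k-1$) modulo $n$. By adaptedness these operators commute, $t_1t_2x_r=x_{r^+}$, and $\beta_r=(1-t_1)(1-t_2)x_r$. Moreover $t_1^n=(t_1t_2)^{n-p}$. So two monomials in $t_1,t_2$ agree on $x_r$ exactly when their ratio is an integer power of $t_1^pt_2^{p-n}$. For a Laurent polynomial $F$, let $[F]_0$ be the sum of the coefficients of these powers.

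Let $W=\sum t_1^it_2^j$, summed over the blocks of $\mathsf Y$, where the block lies $i$ steps above and $j$ steps to the left of the corner. Let $\bar W=W(t_1^{-1},t_2^{-1})$. In this notation, the definition in \cite[Sect.4.3]{Ka24} becomes
\[
L^X_{s,k,\iota}(\mathsf Y)=\bigl(1-(1-t_1)(1-t_2)W\bigr)x_r ,
\]
and $u$ is the vector of coefficients of $t_1t_2Wx_r$. The term $e$ equals $[\bar W]_0$, because $0<p<n$. Hence
\[
Q=\bigl[\bar W+t_1t_2W-(1-t_1)(1-t_2)W\bar W\bigr]_0 .
\]
The assertion now follows from the identity
\[
\bar W+t_1t_2W-(1-t_1)(1-t_2)W\bar W=\sum_{\text{blocks}}\bigl(t_1^{a+1}t_2^{-l}+t_1^{-a}t_2^{l+1}\bigr),
\]
which holds for every Young diagram. It is the character formula for the tangent space to the Hilbert scheme of the plane at a monomial ideal; see \cite[Theorem 2.11 and its proof]{NY}. \qed

\begin{thebibliography}{99}

\bibitem{ARS} M. Auslander, I. Reiten, S. O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press (1995).

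\bibitem{BZ} A. Berenstein, A. Zelevinsky, Tensor product multiplicities, canonical bases and totally positive varieties, Invent. Math. 143 (2001).

\bibitem{CKLP} Y. Cho, Y. Kim, E. Lee, K.-D. Park, On the combinatorics of string polytopes, arXiv:1904.00130.

\bibitem{DR} V. Dlab, C. M. Ringel, Indecomposable representations of graphs and algebras, Mem. Amer. Math. Soc. 6, no. 173 (1976).

\bibitem{Dy} M. Dyer, Bruhat intervals, polyhedral cones and Kazhdan-Lusztig-Stanley polynomials, Math. Z. 215 (1994).

\bibitem{En} H. Enomoto, Bruhat inversions in Weyl groups and torsion-free classes over preprojective algebras, arXiv:2002.09205.

\bibitem{Fei} J. Fei, Combinatorics of $F$-polynomials, arXiv:1909.10151.

\bibitem{Jo} A. Joseph, Trails, $S$-graphs and identities in Demazure modules, arXiv:1702.00243.

\bibitem{Ka23} Y. Kanakubo, Polyhedral realizations for $B(\infty)$ and extended Young diagrams, Young walls of type $A^{(1)}_{n-1}$, $C^{(1)}_{n-1}$, $A^{(2)}_{2n-2}$, $D^{(2)}_n$, Algebr. Represent. Theory 26 (2023).

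\bibitem{Ka24} Y. Kanakubo, Polyhedral realizations for crystal bases and Young walls of classical affine types, arXiv preprint (March 2024).

\bibitem{Ka25} Y. Kanakubo, A conjecture on monomial realizations and polyhedral realizations for crystal bases, arXiv:2503.06417.

\bibitem{KaN} Y. Kanakubo, T. Nakashima, Adapted sequence for polyhedral realization of crystal bases, arXiv:1904.10919.

\bibitem{K93} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. 71 (1993).

\bibitem{KS} G. Koshevoy, B. Schumann, Redundancy in string cone inequalities and multiplicities in potential functions on cluster varieties, arXiv:2109.14439.

\bibitem{Lit} P. Littelmann, Cones, crystals, and patterns, Transform. Groups 3 (1998).

\bibitem{Nak} H. Nakajima, Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras, Ann. of Math. 160 (2004).

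\bibitem{NY} H. Nakajima, K. Yoshioka, Instanton counting on blowup. I, Invent. Math. 162 (2005).

\bibitem{N99} T. Nakashima, Polyhedral realizations of crystal bases for integrable highest weight modules, J. Algebra 219 (1999).

\bibitem{NZ} T. Nakashima, A. Zelevinsky, Polyhedral realizations of crystal bases for quantized Kac-Moody algebras, Adv. Math. 131 (1997).

\bibitem{Re} M. Reineke, On the coloured graph structure of Lusztig's canonical basis, Math. Ann. 307 (1997).

\bibitem{Sp} D. Speyer, Powers of Coxeter elements in infinite groups are reduced, Proc. Amer. Math. Soc. 137 (2009).

\bibitem{Ze} S. Zelikson, On crystal operators in Lusztig's parametrizations and string cone defining inequalities, arXiv:1203.3700.

\end{thebibliography}

\end{document}
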